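# The Robin Faber–Krahn inequality for the p-Laplacian: the full range of exponents and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that balls minimise the Robin Poincaré–Sobolev constant of the $p$-Laplacian among sets of given volume, for all $1<p<\infty$ and $1\le q\le Np/(N-1)$. This range of $q$ is maximal. We also determine the least possible relative deficit of a set with given Fraenkel asymmetry, up to a factor depending only on $N$ and $p$. In particular, the first Robin eigenvalue of the $p$-Laplacian satisfies a sharp quadratic stability estimate whose constant is independent of the Robin parameter.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $0<\beta<\infty$. For a bounded Lipschitz open set $\Omega\subset\mathbb R^N$, not necessarily connected, put

$$
\lambda_{q,\beta}(\Omega)=\inf_{0\ne u\in W^{1,p}(\Omega)}\frac{\int_\Omega|\nabla u|^p\,dx+\beta\int_{\partial\Omega}|u|^p\,d\mathcal H^{N-1}}{\|u\|_{L^q(\Omega)}^p}. \tag{1.1}
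$$

For $q=p$ this is the first Robin eigenvalue of the $p$-Laplacian. For $q=1$ it is a negative power of the Robin $p$-torsional rigidity.

Let $B_R$ be the ball with $|B_R|=|\Omega|$. The Fraenkel asymmetry of $\Omega$ is

$$
\mathcal A(\Omega)=\inf_{y\in\mathbb R^N}\frac{|\Omega\,\triangle\,(y+B_R)|}{|\Omega|}\in[0,2).
$$

### Previous results

**Minimality of the ball.** For $q=p=2$, the inequality $\lambda_{q,\beta}(\Omega)\ge\lambda_{q,\beta}(B_R)$ is due to Bossel [3] and Daners [11]. Dai and Fu [10] proved it for all $q=p>1$, with the equality case; see also Bucur and Daners [5]. Bucur and Giacomini [7, 8] proved it for $p=2$ and $1\le q\le2$, also for non-smooth sets. For $2<q<2N/(N-1)$ they obtained only a weaker, volume-penalised form; see [8] and the introduction of [9]. The case $q=1$ with general $p$ follows from the comparison results of [2].

**Robin stability.** For $p=2$, the estimate

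$$
\lambda_{q,\beta}(\Omega)-\lambda_{q,\beta}(B_R)\ge c(N,q,\beta,|\Omega|)\,\mathcal A(\Omega)^2
$$

was proved by Bucur, Ferone, Nitsch and Trombetti [6] for $q=2$, and by Bucur, Giacomini and Nahon [9] for $1\le q<2$. Another planar proof is given in [1]. For $p=q=2$, Nitsch, Trombetti and Villone [16] recently estimated the distance between eigenfunctions, again with a constant depending on $\beta$. The authors of [6] observe that their constant vanishes as $\beta\to\infty$, and raise the question of finding constants that survive this limit.

**Dirichlet stability.** The sharp quadratic estimate is due to Brasco, De Philippis and Velichkov [4] for $p=2$, and to Fusco and Zhang [14] for general $p$. Guerra, Machado and Ramos [15] recently obtained a computable constant for the Laplacian.

### New results

Set

$$
q_*=\frac{Np}{N-1},\qquad \theta=\frac{Np}{q}-(N-1),\qquad b=\beta^{1/(p-1)},\qquad \kappa=\min\{1,\ \theta+bR\}.
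$$

For $q\le q_*$ we have $\theta\ge0$ and $\kappa>0$. For $q\le p$ we have $\kappa=1$.

**Theorem 1.** There is $c=c(N,p)>0$ such that, for every $\beta>0$, every $1\le q\le q_*$ and every bounded Lipschitz open set $\Omega$ with $|\Omega|=|B_R|$,

$$
\frac{\lambda_{q,\beta}(\Omega)}{\lambda_{q,\beta}(B_R)}-1\ \ge\ c\,\mathcal A(\Omega)\min\{\mathcal A(\Omega),\kappa\}. \tag{1.2}
$$

In particular, balls are the only minimisers. For $1\le q\le p$,

$$
\lambda_{q,\beta}(\Omega)\ge\lambda_{q,\beta}(B_R)\Big(1+\frac c2\,\mathcal A(\Omega)^2\Big)\qquad\text{for all }\beta>0. \tag{1.3}
$$

**Theorem 2 (optimality).** There is $C=C(N,p)$ such that, for all $\beta,R>0$, $1\le q\le q_*$ and $0<\alpha\le1$, some smooth bounded open set $\Omega$ satisfies

$$
|\Omega|=|B_R|,\qquad \mathcal A(\Omega)=\alpha,\qquad \frac{\lambda_{q,\beta}(\Omega)}{\lambda_{q,\beta}(B_R)}-1\le C\alpha\min\{\alpha,\kappa\}.
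$$

If $q>q_*$, the infimum of $\lambda_{q,\beta}$ over smooth sets of given volume is zero.

To our knowledge, the following parts are new.

1. The minimality of the ball for $p<q\le q_*$, even when $p=2$.
2. Sharp Robin stability when $p\ne2$ or $q>p$.
3. The independence of $\beta$ and $|\Omega|$ in (1.3), even when $p=q=2$. This answers the question from [6] mentioned above.
4. The optimal dependence on $\mathcal A$, $q$, $\beta$ and $R$ simultaneously.

The constant $c$ can be traced through the proof, which uses no selection principle.

We prove Theorem 1 in the following form, which covers the non-smooth setting of [6–9]. Suppose $u\ge0$ and $w=u^p\in SBV(\mathbb R^N)$. Put $\nabla u=\nabla w/(pu^{p-1})$ on $\{u>0\}$ and $\nabla u=0$ elsewhere. With $J_w$ the jump set and $w^\pm$ the traces of $w$, define

$$
\mathcal E(u)=\int_{\mathbb R^N}|\nabla u|^p\,dx+\beta\int_{J_w}(w^++w^-)\,d\mathcal H^{N-1}.
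$$

Let $\Lambda(R)$ be the infimum in (1.1) over *radial* functions on $B_R$.

**Theorem 3.** Let $1\le q\le q_*$, let $\Omega$ be measurable with $|\Omega|=|B_R|$, and let $u$ as above vanish a.e. outside $\Omega$. Then

$$
\mathcal E(u)\ge\Lambda(R)\big(1+c(N,p)\,\mathcal A(\Omega)\min\{\mathcal A(\Omega),\kappa\}\big)\|u\|_q^p. \tag{1.4}
$$

If $\Omega$ is Lipschitz and $u\in W^{1,p}(\Omega)$, then $\mathcal E(|u|1_\Omega)$ is the numerator in (1.1). Taking $\Omega=B_R$ shows that $\lambda_{q,\beta}(B_R)=\Lambda(R)$. Hence Theorem 3 implies Theorem 1. Letting $\beta\to\infty$ recovers the Dirichlet estimates of [4, 14] for $q\le q_*$.

### Method

We bound the Robin energy from below by a bulk functional that decreases under Schwarz symmetrisation. The resulting radial functional is estimated using a solution of a Riccati equation. For $q=p$, this solution is the test function of Bossel's method [3, 5, 10, 11]. For $q>p$, we let the equation depend on the competitor.

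For stability we use the idea, due to [15], of differentiating the asymmetry of level sets with respect to their volume radius. Our version, Lemma 7, needs only the classical isoperimetric inequality. The truncation in Case I of Section 5 is in the spirit of the non-degeneracy arguments in [6, 8].

Apart from standard facts, we use only the quantitative isoperimetric inequality [13], for which [12] gives an explicit constant:

$$
P(U)-P(B_r)\ge c_N\,P(B_r)\,\mathcal A(U)^2\qquad\text{whenever }|U|=|B_r|. \tag{1.5}
$$

**Notation.** The constants $c,C>0$ depend only on $N$ and $p$ and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$. We set $p'=p/(p-1)$, $\omega=|B_1|$, $\sigma(r)=N\omega r^{N-1}$ and $\mathcal H=\mathcal H^{N-1}$. Radial functions are identified with their profiles. Except in the last paragraph of Section 7, $1\le q\le q_*$, so $0\le\theta\le Np$.

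The inequalities above are invariant under the scaling that replaces $(R,\beta)$ by $(1,\beta R^{p-1})$. When $R=1$ we write

$$
\Lambda=\Lambda(1),\qquad \tau=\min\{1,b\},\qquad\text{so that}\quad \kappa=\min\{1,\theta+b\}\asymp\theta+\tau .
$$

## 2. Dependence on the radius

**Lemma 4.** The function $r\mapsto\Lambda(r)$ is continuous and nonincreasing. With the notation for $R=1$, we have $\Lambda\asymp\tau^{p-1}=\min\{1,\beta\}$, and

$$
\Lambda(r)\ge\Lambda\,\big(1+c\kappa(1-r)\big)\qquad(0<r\le1), \tag{2.1}
$$

$$
\Lambda(r)\le\Lambda\,\big(1+C\kappa(1-r)\big)\qquad(\tfrac12\le r\le1). \tag{2.2}
$$

*Proof.* For radial $f\in W^{1,p}(B_1)$ let

$$
X(f)=\int_{B_1}|\nabla f|^p,\qquad Q_r(f)=r^{1-p}X(f)+\beta\sigma(1)|f(1)|^p .
$$

By scaling,

$$
\Lambda(r)=r^{-\theta}j(r),\qquad j(r)=\min_{\|f\|_q=1}Q_r(f).
$$

The minimum exists because $W^{1,p}(B_1)$ embeds compactly in $L^{q_*}(B_1)$. For $r_1<r_2$ we have $j(r_2)\le j(r_1)\le(r_2/r_1)^{p-1}j(r_2)$. This proves continuity and monotonicity. By monotonicity, it suffices from now on to consider $\frac12\le r\le1$.

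Let $K=\beta\sigma(1)\omega^{-p/q}\asymp\beta$. If $\|f\|_q=1$, the Sobolev inequality for $f-f(1)$ gives $\omega^{1/q}|f(1)|\ge1-CX(f)^{1/p}$. Hence

$$
Q_r(f)\ge X(f)+K\big(1-CX(f)^{1/p}\big)_+ . \tag{2.3}
$$

Thus $j(r)\ge c\min\{1,\beta\}$. The test functions $1$ and $1-|x|$ give $j(r)\le C\min\{1,\beta\}$.

Next test with $f=1+\eta\tau(1-|x|)$, whose mean is $1+\eta\tau/(N+1)$. Since $\tau^{p-1}\le\beta$, a small fixed $\eta=\eta(N,p)$ gives

$$
j(r)\le K\,\frac{1+2^{p-1}\eta^p\tau}{1+\eta\tau/(N+1)}\le K(1-c\tau).
$$

Let $X_r$ be the value of $X$ at a minimiser for $j(r)$. By (2.3),

$$
X_r+cK\tau\le CKX_r^{1/p}.
$$

It follows that $c\tau^p\le X_r\le C\beta^{p'}=Cb^p$. Also $X_r\le j(r)\le C$. Therefore $X_r\asymp\tau^p\asymp\tau\Lambda$.

Comparing the minimisers for $j(r)$ and $j(1)$ gives

$$
(r^{1-p}-1)X_r\le j(r)-j(1)\le(r^{1-p}-1)X_1 .
$$

So $j(r)/\Lambda-1\asymp\tau(1-r)$. Since $r^{-\theta}-1\asymp\theta(1-r)$, we obtain (2.1) and (2.2). ∎

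## 3. A relaxed energy and a radial inequality

For $t,s\ge0$ define

$$
W(t,s)=\max_{0\le\gamma\le\beta}\big\{p\gamma t^{p-1}s-(p-1)\gamma^{p'}t^p\big\}
=\max_{0\le k\le bt}\big\{pk^{p-1}s-(p-1)k^p\big\}. \tag{3.1}
$$

The second maximum is attained at $k=\ell:=\min\{s,bt\}$, so

$$
W(t,s)=p\ell^{p-1}s-(p-1)\ell^p. \tag{3.2}
$$

Thus $0\le W(t,s)\le s^p$, with $W(t,s)=s^p$ when $s\le bt$. Also $W$ is nondecreasing in $t$. Considering the cases $s\ge bt$ and $s<bt$ separately gives

$$
\tfrac12W(t,2s)\le W(t,s)+2^{p-1}\ell^p. \tag{3.3}
$$

For a nonincreasing Lipschitz function $a:[0,R]\to[0,\infty)$, write

$$
s=-a',\qquad \ell=\min\{s,ba\},\qquad F_R(a)=\int_0^RW(a,s)\,\sigma\,dr+\beta\sigma(R)a(R)^p .
$$

**Proposition 5.** For every such $a$,

$$
F_R(a)\ge\Lambda(R)\,\|a\|_{L^q(B_R)}^p. \tag{3.4}
$$

If $R=1$ and $\|a\|_q=1$, then more precisely

$$
F_1(a)\ge\Lambda+c\kappa\int_0^1(1-r)\,\ell^{p-1}(s-\ell)\,\sigma\,dr. \tag{3.5}
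$$

*Proof.* The functional $F_R$ scales like the numerator in (1.1), so it suffices to prove (3.5). We construct continuous functions $V,G\ge0$ on $[0,1]$ such that

$$
G(r)=(TG)(r):=\frac1{\sigma(r)}\int_0^r\big(V+(p-1)|G|^{p'}\big)\sigma\,dt, \tag{3.6}
$$

$$
G(r)\le\beta\big(1-c\kappa(1-r)\big),\qquad \int_0^1Va^p\sigma\,dr\ge\Lambda. \tag{3.7}
$$

*Construction for $q\ge p$.* Take $V=\Lambda a^{q-p}$, with $V=\Lambda$ if $q=p$. Then $\int_0^1Va^p\sigma=\Lambda$.

The kernel $\sigma(t)/\sigma(r)$ in (3.6) is at most $1$, and $G\mapsto|G|^{p'}$ is locally Lipschitz. The contraction principle therefore gives a nonnegative solution of (3.6) near $0$. It continues as long as it stays bounded.

On its interval of existence put $f(r)=\exp\big(-\int_0^rG^{1/(p-1)}\big)$. Then

$$
(\sigma Gf^p)'=\sigma\,(Vf^p-|f'|^p).
$$

Integrate, and apply Hölder's inequality with $\|a\|_q=1$, followed by the definition of $\Lambda(r)$:

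$$
\begin{aligned}
\int_0^r|f'|^p\sigma+G(r)\sigma(r)f(r)^p&=\int_0^rVf^p\sigma\le\Lambda\|f\|_{L^q(B_r)}^p\\
&\le\frac{\Lambda}{\Lambda(r)}\Big(\int_0^r|f'|^p\sigma+\beta\sigma(r)f(r)^p\Big).
\end{aligned}
$$

Since $\Lambda\le\Lambda(r)$, this forces $G(r)\le\beta\Lambda/\Lambda(r)$. Hence $G$ exists on all of $[0,1]$, and (2.1) gives (3.7).

*Construction for $q<p$.* Let $v\ge0$ be a radial minimiser for $\Lambda$ with $\|v\|_q=1$. Its Euler–Lagrange equations are

$$
-\sigma|v'|^{p-2}v'=\Lambda\int_0^rv^{q-1}\sigma\,dt,\qquad |v'(1)|^{p-1}=\beta v(1)^{p-1}.
$$

When $q=1$ we read $v^{q-1}=1$, since $v$ then also minimises under the linear constraint $\int_{B_1} v=1$. These equations show that $v$ is decreasing and $v(1)>0$. By standard subcritical regularity $v$ is bounded. Hence $v\in C^1[0,1]$ and $v'(0)=0$.

Take $V=\Lambda v^{q-p}$ and $G=(-v'/v)^{p-1}$. Then (3.6) holds and $G(1)=\beta$. Hölder's inequality gives

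$$
1=\int_0^1a^q\sigma\le\Big(\int_0^1v^{q-p}a^p\sigma\Big)^{q/p}\Big(\int_0^1v^q\sigma\Big)^{1-q/p},
$$

which is the second part of (3.7).

For the first part, let $H_0=0$ and $H_{n+1}=TH_n$. By induction $0\le H_n\le G$. Also $G-H_{n+1}\le L\int_0^r(G-H_n)$ for some finite $L$, so $H_n\to G$. Now $V$ is nondecreasing, and

$$
\frac{H_{n+1}(r)}r=\int_0^1t^{N-1}\big(V+(p-1)H_n^{p'}\big)(tr)\,dt .
$$

By induction each $H_n(r)/r$ is nondecreasing, and hence so is $G(r)/r$. Thus $G(r)\le\beta r$, which gives (3.7).

*Conclusion.* Let $k=G^{1/(p-1)}a$. By (3.2),

$$
W(a,s)-\big[pk^{p-1}s-(p-1)k^p\big]=\big[\ell^p-pk^{p-1}\ell+(p-1)k^p\big]+p(\ell^{p-1}-k^{p-1})(s-\ell).
$$

The bracket on the right is nonnegative by Young's inequality. Where $s>\ell$ we have $\ell=ba$, and so $k^{p-1}=(G/\beta)\ell^{p-1}$. By (3.7), the last term is therefore at least $c\kappa(1-r)\ell^{p-1}(s-\ell)$.

Finally, integration by parts and (3.6) give

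$$
\int_0^1\big[pk^{p-1}s-(p-1)k^p\big]\sigma=\int_0^1Va^p\sigma-G(1)\sigma(1)a(1)^p\ge\Lambda-\beta\sigma(1)a(1)^p .
$$

Together these prove (3.5). ∎

## 4. Level sets

Call $u$ *regular* if $u=(h-\eta)_+$, where $h$ is real analytic on $\mathbb R^N$, $h\to0$ at infinity, and $0<\eta<\max h$. Such a function is Lipschitz and compactly supported. It is smooth in $U=\{u>0\}$, and its critical points in $U$ form a null set. Define

$$
\mathcal F(u)=\int_UW(u,|\nabla u|)\,dx .
$$

In this section $u$ is regular and $|U|=\omega R_0^N$ with $R_0\le1$. Let $a$ be the profile of its Schwarz symmetrisation. It is Lipschitz, strictly decreasing on $[0,R_0]$, and zero on $[R_0,1]$. Define $s$ and $\ell$ as in Section 3. For $x\in U$ define $\rho(x)\in[0,R_0)$ by $u(x)=a(\rho(x))$, and set

$$
U_r=\{\rho<r\},\qquad \Sigma_r=\{\rho=r\}.
$$

Then $|U_r|=\omega r^N$ for $r\le R_0$, and $U_{R_0}=U$.

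Because the critical set is null, the coarea formula shows that $t\mapsto|\{u>t\}|$ is absolutely continuous. Together with Sard's theorem, this shows that for a.e. $r\in(0,R_0)$ the value $a(r)$ is regular and $s(r)>0$. Differentiating $|U_r|=\omega r^N$ and using the coarea formula, we obtain

$$
\int_{\Sigma_r}\frac{s(r)}{|\nabla u|}\,d\mathcal H=\sigma(r),\qquad
\int_Ug\,dx=\int_0^{R_0}\!\int_{\Sigma_r}g\,\frac{s(r)}{|\nabla u|}\,d\mathcal H\,dr \tag{4.1}
$$

for a.e. $r$ and all Borel $g\ge0$. Define

$$
D(r)=\mathcal H(\Sigma_r)-\sigma(r),\qquad E(r)=\int_{\Sigma_r}\Big(\frac{s(r)}{|\nabla u|}-1\Big)_+d\mathcal H .
$$

The isoperimetric inequality gives $D\ge0$.

**Lemma 6.** We have

$$
\mathcal F(u)\ge F_1(a)+p\int_0^{R_0}\ell^{p-1}s\,D\,dr+c\int_U\ell(\rho)^p\Big(1-\frac{|\nabla u|}{\ell(\rho)}\Big)_+^2dx .
$$

*Proof.* Write $\ell=\ell(\rho(x))$ and

$$
Y=W(u,|\nabla u|)-p\ell^{p-1}|\nabla u|+(p-1)\ell^p .
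$$

Since $\ell\le bu$, (3.1) gives $Y\ge0$. If $y=|\nabla u|/\ell\le1$, then $W(u,|\nabla u|)=|\nabla u|^p$, and

$$
Y=p\ell^p\int_y^1(1-t^{p-1})\,dt\ge\frac p2\min\{1,p-1\}\,\ell^p(1-y)^2 .
$$

By (4.1), (3.2) and $a(1)=0$,

$$
\mathcal F(u)-\int_UY\,dx=\int_0^{R_0}\big[p\ell^{p-1}s\,(\sigma+D)-(p-1)\ell^p\sigma\big]dr=F_1(a)+p\int_0^{R_0}\ell^{p-1}s\,D\,dr .
$$

This proves the lemma. ∎

**Lemma 7.** For $0<r_1<R_0$,

$$
\mathcal A(U)\le\mathcal A(U_{r_1})+\frac2\omega\int_{r_1}^{R_0}r^{-N}\min\{\sigma(r),\,D(r)+E(r)\}\,dr .
$$

*Proof.* Choose any point as the origin, and let $m(r)=|U_r\setminus B_r|$. With $Z=\{x\in U:\rho(x)<|x|\}$ we have

$$
m(r)=|Z\cap U_r|-|Z\cap B_r| .
$$

Thus $m$ is absolutely continuous. By (4.1), for a.e. $r$,

$$
m'(r)=\int_{\Sigma_r\setminus\overline B_r}\frac{s(r)}{|\nabla u|}\,d\mathcal H-\mathcal H(U_r\cap\partial B_r).
$$

In particular $m'\le\sigma$, and

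$$
m'\le E+\mathcal H(\Sigma_r\setminus\overline B_r)-\mathcal H(U_r\cap\partial B_r).
$$

The set $U_r\cap B_r$ has volume $\omega r^N-m$, and its boundary lies in $(\Sigma_r\cap\overline B_r)\cup(U_r\cap\partial B_r)$. The isoperimetric inequality gives

$$
\mathcal H(\Sigma_r\cap\overline B_r)+\mathcal H(U_r\cap\partial B_r)\ge\sigma\Big(1-\frac m{\omega r^N}\Big)^{1-1/N}\ge\sigma-\frac{Nm}r .
$$

Consequently $m'\le E+D+Nm/r$, and so

$$
(r^{-N}m)'\le r^{-N}\min\{\sigma,D+E\}.
$$

Integrate from $r_1$ to $R_0$, use $|U_r\triangle B_r|=2m(r)$, and take the infimum over the choice of origin. ∎

## 5. Stability for regular functions

**Proposition 8.** Let $u$ be regular, and let $\Omega\supset\{u>0\}$ be measurable with $|\Omega|=|B_R|$. Then (1.4) holds with $\mathcal F(u)$ in place of $\mathcal E(u)$.

*Proof.* Normalise so that $R=1$ and $\|u\|_q=\|a\|_q=1$. Proposition 5 and Lemma 6 already give $\mathcal F(u)\ge\Lambda$. Let $\delta>0$ be any number with $\mathcal F(u)\le\Lambda(1+\delta)$. It suffices to prove

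$$
\mathcal A(\Omega)\le C\big(\sqrt\delta+\delta/\kappa\big), \tag{5.1}
$$

because this implies $\delta\ge c\min\{\mathcal A(\Omega)^2,\kappa\mathcal A(\Omega)\}$. Since $\mathcal A<2$, we may assume $\delta\le\delta_0\kappa$, where $\delta_0=\delta_0(N,p)\le1$ is small.

Proposition 5 and Lemma 6 give $F_1(a)\le\Lambda(1+\delta)$ and

$$
\int_0^{R_0}\ell^{p-1}s\,D\,dr\le\Lambda\delta, \tag{5.2}
$$

$$
\int_U\ell(\rho)^p\Big(1-\frac{|\nabla u|}{\ell(\rho)}\Big)_+^2dx\le C\Lambda\delta, \tag{5.3}
$$

$$
\kappa\int_0^1(1-r)\ell^{p-1}(s-\ell)\,\sigma\,dr\le C\Lambda\delta. \tag{5.4}
$$

We make three preliminary observations.

**(a)** For $0<r\le R_0$,

$$
\mathcal A(\Omega)\le\mathcal A(U_r)+2N(1-r).
$$

Indeed, for concentric balls, $|\Omega\setminus B_1|\le|U_r\setminus B_r|+\omega(1-r^N)$.

**(b)** Suppose $r_0\ge\frac12$ and $\int_{r_0}^1\ell^{p-1}s\,dr\ge c\Lambda$. Then some $r_1\in(r_0,R_0)$ satisfies $\mathcal A(U_{r_1})\le C\sqrt\delta$.

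Indeed, $s=0$ on $(R_0,1)$, so (5.2) provides a regular level with $r_1\in(r_0,R_0)$ and $D(r_1)\le C\delta$. Now apply (1.5).

**(c)** For every $r_0\in(0,1)$,

$$
\int_{r_0}^1\ell^{p-1}s\,dr\ge c\Lambda\,a(r_0)^p .
$$

To see this, take $\gamma=(\tau/p)^{p-1}$ in (3.1). Then $\gamma\le\beta$, and $\gamma\asymp\Lambda$ by Lemma 4. Since $a$ is nonincreasing and $a(1)=0$,

$$
p\int_{r_0}^1\ell^{p-1}s\,dr\ge\int_{r_0}^1W(a,s)\,dr\ge\big(\gamma-(p-1)\gamma^{p'}\big)a(r_0)^p\ge\frac\gamma p\,a(r_0)^p .
$$

### Case I: $\kappa\le1/(2p)$

Here $\theta\le\frac12$ and $(p-1)b\le\frac12$. The first inequality implies $q-p\ge p/(2N-1)$. Since $\Lambda\le C\beta$, we can fix $t_0=t_0(N,p)\in(0,1)$ such that

$$
\omega t_0<1,\qquad 4\Lambda t_0^{q-p}\le\beta .
$$

As $\|a\|_q=1$, we have $a(0)>t_0$. Define $r_0\in(0,R_0)$ by $a(r_0)=t_0$, and let $M=\int_{r_0}^1a^q\sigma\,dr<1$.

Take $\gamma=\beta$ in (3.1) and integrate by parts:

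$$
\begin{aligned}
\int_{r_0}^1W(a,s)\sigma\,dr&\ge\beta\sigma(r_0)t_0^p+\beta\int_{r_0}^1\Big(\frac{N-1}r-(p-1)b\Big)a^p\sigma\,dr\\
&\ge\beta\sigma(r_0)t_0^p+\frac\beta2\,t_0^{p-q}M\\
&\ge\beta\sigma(r_0)t_0^p+2\Lambda M .
\end{aligned}
$$

Apply (3.4) to the restriction of $a$ to $[0,r_0]$. Since $\delta\le1$,

$$
\Lambda(r_0)(1-M)^{p/q}\le F_{r_0}(a)\le F_1(a)-2\Lambda M\le(1+\delta)(1-M)\Lambda .
$$

Because $p<q$, it follows that $\Lambda(r_0)\le(1+\delta)\Lambda$. By (2.1), $1-r_0\le C\delta/\kappa$. In particular $r_0\ge\frac12$ if $\delta_0$ is small.

Now (c) and (b) give $r_1>r_0$ with $\mathcal A(U_{r_1})\le C\sqrt\delta$. Then (a) gives (5.1).

### Case II: $\kappa>1/(2p)$

**Step 1. The profile is rarely both low and flat.** For $\varepsilon\in(0,1)$ let

$$
S=\{r\in(0,1):\ a(r)\le\varepsilon,\ \ \ell(r)^p\le\varepsilon\Lambda\}.
$$

We claim that, for a suitable $\varepsilon=\varepsilon(N,p)$,

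$$
|S|\le C\delta. \tag{5.5}
$$

We compress $S$ by a factor of two. The map $\phi(r)=r-\frac12|S\cap(0,r)|$ is bi-Lipschitz from $[0,1]$ onto $[0,R_1]$, where $R_1=1-|S|/2$. Let $\tilde a=a\circ\phi^{-1}$. Using $\phi(r)\le r$ and (3.3),

$$
F_{R_1}(\tilde a)=\int_0^1\phi'\,W(a,s/\phi')\,\sigma(\phi)\,dr\le F_1(a)+C\varepsilon\Lambda|S| .
$$

Integrating by parts twice,

$$
1-\|\tilde a\|_q^q=\omega\int_0^1(r^N-\phi^N)(-a^q)'\,dr\le N\omega\int_0^1(r-\phi)(-a^q)'\,dr=\frac{N\omega}2\int_Sa^q\,dr\le C\varepsilon|S| .
$$

Since $p/q\le p$, this gives $\|\tilde a\|_q^p\ge1-C\varepsilon|S|$. Now (3.4), (2.1) and $\kappa>1/(2p)$ yield

$$
(1+c|S|)(1-C\varepsilon|S|)\le1+\delta+C\varepsilon|S| ,
$$

with $c$ and $C$ independent of $\varepsilon$. Fixing $\varepsilon$ small proves (5.5).

We take $\delta_0$ so small that $|S|\le\frac14$. Since $(R_0,1)\subset S$, we also have $1-R_0\le C\delta$.

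**Step 2. One level set is almost a ball.** Let

$$
r_0=\min\{r\in[\tfrac12,1]:a(r)\le\varepsilon\},\qquad I=(r_0,1)\setminus S .
$$

Almost everywhere on $I$,

$$
\ell^{p-1}s\ge\ell^p>\varepsilon\Lambda. \tag{5.6}
$$

If $r_0>\frac12$, then $a(r_0)=\varepsilon$, and (c) verifies the hypothesis of (b). If $r_0=\frac12$, then $|I|\ge\frac14$, and (5.6) verifies it. In either case there is $r_1\in(r_0,R_0)$ with $\mathcal A(U_{r_1})\le C\sqrt\delta$.

**Step 3. Propagation to the boundary.** By (5.6) and (5.2)–(5.4),

$$
\int_ID\,dr+\int_{\{\rho\in I\}}\Big(1-\frac{|\nabla u|}{\ell(\rho)}\Big)_+^2dx+\int_I(1-r)\Big(1-\frac\ell s\Big)dr\le C\delta. \tag{5.7}
$$

Since $0\le1-\ell/s\le1$, splitting $I$ at $1-\sqrt\delta$ gives

$$
\int_I\Big(1-\frac\ell s\Big)dr\le C\sqrt\delta .
$$

For $x,y\ge0$ we have $(1-xy)_+\le(1-x)_++(1-y)_+$. Therefore (4.1), (5.7) and the Cauchy–Schwarz inequality give

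$$
\begin{aligned}
\int_IE\,dr&=\int_{\{\rho\in I\}}\Big(1-\frac{|\nabla u|}{s(\rho)}\Big)_+dx\\
&\le\int_{\{\rho\in I\}}\Big(1-\frac{|\nabla u|}{\ell(\rho)}\Big)_+dx+\int_I\Big(1-\frac\ell s\Big)\sigma\,dr\le C\sqrt\delta .
\end{aligned}
$$

Apply Lemma 7, bounding the minimum by $\sigma$ on $S$ and by $D+E$ on $I$. Since $r_1\ge\frac12$,

$$
\mathcal A(U)\le\mathcal A(U_{r_1})+C|S|+C\int_I(D+E)\,dr\le C\sqrt\delta .
$$

Finally, (a) with $r=R_0$ gives $\mathcal A(\Omega)\le C\sqrt\delta$. This proves (5.1). ∎

## 6. Proof of Theorem 3

We may assume $u\ne0$ and $\mathcal E(u)<\infty$. Let $w=u^p$, and consider the measure

$$
\nu=|\nabla u|^p\,dx+\beta(w^++w^-)\,\mathcal H|_{J_w},
$$

whose total mass is $\mathcal E(u)$. For every constant vector $z$ with $|z|\le\beta$,

$$
z\cdot Dw-(p-1)|z|^{p'}w\,dx\le\nu \tag{6.1}
$$

as measures, where $Dw$ is the distributional gradient. For the absolutely continuous part this is Young's inequality. For the jump part it follows from $|w^+-w^-|\le w^++w^-$.

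Let $\Gamma_t$ be the heat kernel, and put $w_t=w*\Gamma_t$ and $h_t=w_t^{1/p}$. Both functions are positive and real analytic, and tend to zero at infinity. Convolving (6.1) with $\Gamma_t$ gives, at every point and for all $|z|\le\beta$,

$$
z\cdot\nabla w_t-(p-1)|z|^{p'}w_t\le\nu*\Gamma_t .
$$

By (3.1), the maximum of the left side over such $z$ is $W(h_t,|\nabla h_t|)$. Hence

$$
\int_{\mathbb R^N}W(h_t,|\nabla h_t|)\,dx\le\mathcal E(u). \tag{6.2}
$$

Choose $\eta_n\downarrow0$, and then $t_n\downarrow0$, so that $\|w_{t_n}-w\|_1\le\eta_n^p/n$ and $w_{t_n}\to w$ a.e. Set

$$
u_n=(h_{t_n}-\eta_n)_+,\qquad \Omega_n=\Omega\cup\{u_n>0\}.
$$

Then $u_n\to u$ a.e., and $u_n$ is regular for large $n$. Since $W$ is nonnegative and nondecreasing in its first argument, (6.2) gives $\mathcal F(u_n)\le\mathcal E(u)$.

Since $w=0$ a.e. outside $\Omega$, Chebyshev's inequality gives $|\Omega_n\setminus\Omega|\le1/n$. Thus $|\Omega_n|\to|\Omega|$ and $\mathcal A(\Omega_n)\to\mathcal A(\Omega)$.

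Apply Proposition 8 to $(u_n,\Omega_n)$ and let $n\to\infty$. Both $\Lambda(R)$ and $\kappa$ are continuous in $R$, and Fatou's lemma gives $\liminf\|u_n\|_q\ge\|u\|_q$. This proves (1.4), and with it Theorem 1. ∎

## 7. Proof of Theorem 2

Scale so that $R=1$. We give one set with relative deficit at most $C\alpha^2$ and another with relative deficit at most $C\kappa\alpha$.

**Ellipsoids.** Let $L_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $\Omega_t=L_tB_1$. The function $t\mapsto\mathcal A(\Omega_t)$ is continuous, vanishes at $0$, and tends to $2$ as $t\to\infty$. Fix $t_*=t_*(N)$ with $\mathcal A(\Omega_{t_*})\ge1$.

By the Brunn–Minkowski inequality and central symmetry, the concentric ball realises the asymmetry of $\Omega_t$. Therefore

$$
\mathcal A(\Omega_t)=\frac1{N\omega}\int_{\partial B_1}\big||L_t^{-1}\xi|^{-N}-1\big|\,d\mathcal H(\xi)\ge ct\qquad(0\le t\le t_*),
$$

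as one sees by restricting to $\xi$ near $e_2$. So there is $t\le\min\{t_*,C\alpha\}$ with $\mathcal A(\Omega_t)=\alpha$.

Let $v$ be a radial minimiser on $B_1$, and test (1.1) with $v\circ L_t^{-1}$. The $L^q$ norm is unchanged. The gradient term is multiplied by the spherical mean of $|L_t^{-1}\xi|^p$, and the boundary term by the spherical mean of $|L_t^{-1}\xi|$. Both means are smooth in $t$ and equal $1$ at $t=0$. They are even in $t$, as exchanging $\xi_1$ and $\xi_2$ shows. Hence

$$
\lambda_{q,\beta}(\Omega_t)\le(1+Ct^2)\Lambda\le(1+C\alpha^2)\Lambda .
$$

**Two balls.** Let $\Omega$ be the union of $B_r$, where $r^N=1-\alpha/2$, and a ball of volume $\alpha\omega/2$ at distance greater than $2$ from it. A unit ball meets at most one component, so $\mathcal A(\Omega)=\alpha$. Also $1-r\le\alpha/2\le\frac12$. By (2.2),

$$
\lambda_{q,\beta}(\Omega)\le\Lambda(r)\le(1+C\kappa\alpha)\Lambda .
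$$

Since $\Lambda=\lambda_{q,\beta}(B_1)$, the better of the two examples proves the first assertion.

**The range of $q$.** Let $q>q_*$. Take a set of the prescribed volume that has a ball of radius $\varepsilon$ as a component. Testing with the indicator of that component gives

$$
\lambda_{q,\beta}(\Omega)\le N\beta\,\omega^{1-p/q}\,\varepsilon^{N-1-Np/q},
$$

which tends to $0$ as $\varepsilon\to0$. ∎
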